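\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Theorem}

\def\Spec{\operatorname{Spec}}
\def\len{\operatorname{len}}
\def\rk{\operatorname{rk}}
\def\im{\operatorname{im}}
\def\Sym{\operatorname{Sym}}
\def\Hilb{\mathcal{H}ilb}
\def\HG{\mathcal{H}ilb^{G}}
\def\PP{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\pr#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Irreducibility of the Gorenstein loci of Hilbert schemes\\ via ranks of bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casnati, Jelisiejew and Notari proved that the Gorenstein locus of the Hilbert
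scheme of $d$ points on $\PP^N$ is irreducible for $d\le 13$, and they determined
its components for $d=14$. We give a short proof of these theorems, with no
classification of Hilbert functions. It rests on one statement: a local
Gorenstein algebra of embedding dimension $n\ge2$ and length at most $2n+6$ is a
limit of non-local algebras, unless its Hilbert function is $(1,n,n,1)$.
The irreducibility theorem is obtained in characteristic $3$ as well.
\end{abstract}

{\small\noindent\textbf{keywords:} Hilbert scheme of points, Gorenstein algebra,
smoothability, flat extension.\\
\textbf{MSC classes:} 14C05, 13H10, 14D15.}

\section{Introduction and notation}

Fix an algebraically closed field $k$ of characteristic different from $2$, and
let $\Hilb_d\PP^N$ be the Hilbert scheme of subschemes of length $d$ of $\PP^N$.
The reduced subschemes form a smooth open subset, whose closure is an
irreducible component of dimension $dN$. Fogarty \cite{Fo} showed that there is
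no other component when $N=2$. Iarrobino \cite{Ia} found others for $N\ge3$ and
large $d$, and for $N\ge4$ there is one already when $d=8$, see \cite{CEVV}.

The open locus $\HG_d\PP^N$ of Gorenstein subschemes remains irreducible in a
wider range. It is irreducible for $N\le3$, as a consequence of the
Buchsbaum--Eisenbud structure theorem \cite{BE}. In the opposite direction,
Emsalem and Iarrobino \cite{IE} found that algebras with Hilbert function
$(1,6,6,1)$ give a second component of $\HG_{14}\PP^6$. Casnati and Notari
treated small $d$ in a series of papers starting with \cite{CN}, and Jelisiejew
\cite{J1551} treated the Hilbert function $(1,5,5,1)$. These three authors then
proved the following two theorems in \cite{CJN}, the first one under the further
assumption $\operatorname{char}k\ne3$.

\begin{mainthm}\label{thm:A}
If $d\le13$, or if $d=14$ and $N\le5$, then $\HG_d\PP^N$ is irreducible of
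dimension $dN$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\operatorname{char}k=0$ and $N\ge6$. Then $\HG_{14}\PP^N$ is connected and
has exactly two irreducible components. Both are generically smooth.
\end{mainthm}

To our knowledge the only proof so far is that of \cite{CJN}, also presented in
\cite{Jthesis}. It runs through the possible Hilbert functions, using Iarrobino's
symmetric decomposition, normal forms of dual generators, the theorems of
Macaulay and Gotzmann, and secant varieties. The cases are then settled by ray
families and by constructing smooth points of the Hilbert scheme.

The proof below uses none of these tools and no result of \cite{CJN}. Apart from
textbook material it needs only the three earlier facts listed in
Subsection~\ref{ssec:quoted}, which are also quoted in \cite{CJN}. Its idea is as
follows. A Gorenstein algebra is given by a linear functional $f$ on a polynomial
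ring, and its length is the rank of the form $f(ab)$. We look for a summand of
$f$ that comes from the blow-up of the origin, and translate it off the
exceptional divisor. An inequality between ranks shows that this deformation is
flat.

Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:move} we
construct the deformation and give two ways of finding a summand. In
Section~\ref{sec:small} we apply them to a bilinear space of dimension at most
four. This gives the following result, in which $n$ is not bounded.

\begin{mainthm}\label{thm:C}
Let $A$ be a local Gorenstein algebra of embedding dimension $n\ge2$ and length
at most $2n+6$. Then $A$ is a limit of non-local algebras, or its Hilbert
function is $(1,n,n,1)$.
\end{mainthm}

Since $2n+6\ge14$ for $n\ge4$, it remains to smooth the algebras with Hilbert
function $(1,4,4,1)$ or $(1,5,5,1)$. This is done in Section~\ref{sec:cubic} by
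solving two small linear systems. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced
in Section~\ref{sec:proof}. Its last subsection, which is not needed for them,
recovers the third theorem stated in the introduction of \cite{CJN}.

\subsection*{Notation}

\noindent\begin{tabular}{p{3.6cm}p{11.4cm}}
$S=k[x_1,\dots,x_n]$ & a polynomial ring; $S_i$ is the space of forms of degree $i$.\\
$\mm$, $c_j$ & the ideal $(x_1,\dots,x_n)$ and $\dim S/\mm^j$; thus $c_1=1$ and $c_2=n+1$.\\
$\nn$, $H_A$ & the maximal ideal of a local algebra $A$ and its Hilbert function
$H_A(i)=\dim\nn^i/\nn^{i+1}$.\\
$A_f$ & the apolar algebra of a functional $f$, see Subsection~\ref{ssec:dual}.\\
$r_j(f)$ & the rank of the bilinear form $f(ab)$ on $\mm^j$, where $\mm^0=S$.
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

\subsection{Limits and smoothability}

All Gorenstein algebras in this paper are finite over $k$. Let $\mathcal C$ be a
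class of Gorenstein algebras of length $d$. A Gorenstein algebra $A$ is a
\emph{limit} of algebras in $\mathcal C$ if, for some embedding
$\Spec A\subset\PP^N$, the corresponding point of $\HG_d\PP^N$ lies in the closure
of the set of points whose algebra is isomorphic to a member of $\mathcal C$.

This then holds for every embedding. Indeed, a second embedding lands in an
affine chart of some $\PP^{N'}$, so it is given by $N'$ generators of $A$. Lift
them to the universal algebra near the point $[\Spec A]$ of $\HG_d\PP^N$. On a
smaller neighbourhood the lifts still generate. They define a morphism to
$\HG_d\PP^{N'}$ that preserves the isomorphism class of each fibre. In
particular, a limit of limits is a limit.

We call $A$ \emph{smoothable} if it is a limit of reduced algebras, and
\emph{cleavable} if it is a limit of non-local algebras. A product of smoothable
algebras is smoothable, because taking the union of two disjoint subschemes is a
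morphism of Hilbert schemes.

\subsection{Dual generators and their families}\label{ssec:dual}

For a linear functional $f\colon S\to k$ put
\[
A_f=S/\{a\in S: f(aS)=0\},\qquad\text{so that}\qquad \len A_f=r_0(f).
\]
The finite Gorenstein quotients of $S$ are exactly the algebras $A_f$ with
$r_0(f)<\infty$, see \cite[Chapter~21]{Ei}. One calls $f$ a \emph{dual generator}
of $A_f$. The form $f(ab)$ is non-degenerate on $A_f$, and the orthogonal of an
ideal is its annihilator. We call $f$ \emph{local} if it vanishes on a power of
$\mm$, that is, if $A_f$ is supported at the origin. If $A_f$ and $A_g$ are finite
with disjoint supports, then $A_{f+g}=A_f\times A_g$ by the Chinese remainder
theorem.

The next lemma is our only flatness criterion. It is known, see \cite{Em} and
\cite[Section~2.2]{JVSP}.

\begin{lem}\label{lem:family}
Let $T$ be a reduced scheme of finite type over $k$, and let $f_\tau$,
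$\tau\in T(k)$, be functionals such that $\tau\mapsto f_\tau(a)$ is regular for each
$a\in S$. Suppose that $r_0(f_\tau)\le d$ for all $\tau$. Then the set where
$r_0(f_\tau)=d$ is open, and on it $\tau\mapsto[\Spec A_{f_\tau}]$ is a morphism to
$\HG_d\PP^n$.
\end{lem}

\begin{proof}
Given a point of this set, choose $e_1,\dots,e_d\in S$ and an affine neighbourhood
$\Spec O$ on which $\det(f_\tau(e_ie_j))$ is invertible. For the resulting
$O$-bilinear form, $S\otimes O=\bigoplus Oe_i\oplus J$, where $J$ is the orthogonal
of the $e_i$. All minors of size $d+1$ of the form vanish, so the form is zero on
$J$. Thus $J$ is the radical of the form, hence an ideal. The algebra
$(S\otimes O)/J$ is free of rank $d$ and its fibres are the $A_{f_\tau}$.
\end{proof}

\subsection{Quoted results}\label{ssec:quoted}

Numbers in \cite{CN} refer to the arXiv version.
\begin{itemize}
\item[(F1)] A local Gorenstein algebra of embedding dimension at most $3$ is
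smoothable \cite[Proposition~2.3]{CN}.
\item[(F2)] If $\operatorname{char}k=0$, there is a local Gorenstein subscheme of
$\Aff^6$ with Hilbert function $(1,6,6,1)$ at which the tangent space to the
Hilbert scheme has dimension $76$, see \cite{IE} and \cite[Lemma~6.21]{IK}.
\item[(F3)] For a local Gorenstein subscheme $Z\subset\Aff^n\subset\PP^N$ of length
$d$, the dimension of the tangent space at $[Z]$ to $\Hilb_d\PP^N$ exceeds that to
$\Hilb_d\Aff^n$ by $d(N-n)$ \cite[(2.2)]{CN}.
\end{itemize}
Theorem~\ref{thm:A} uses only (F1), and Theorem~\ref{thm:C} uses none of the three.

\section{Tight dual generators and their deformations}\label{sec:move}

Fix $j\ge1$; we will need $j=1$ and $j=2$. For a local functional $f$ put
\[
K_j=\{a\in\mm^j: f(a\mm^j)=0\},\qquad M_j=\mm^j/K_j .
\]
The $S$-module $M_j$ has dimension $r_j(f)$ and carries the non-degenerate form
$\pr{[a]}{[b]}=f(ab)$. These objects depend only on the restriction of $f$ to
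$\mm^{2j}$. Deleting $c_j$ rows and $c_j$ columns lowers the rank of a matrix by at
most $2c_j$, so
\begin{equation}\label{eq:rank}
r_0(f)\le r_j(f)+2c_j .
\end{equation}

\begin{defn}
A functional $f$ is \emph{$j$-tight} if it is local and equality holds in
\eqref{eq:rank}.
\end{defn}

Thus a change of a $j$-tight functional that does not increase $r_j$ cannot
increase the length of the algebra.

\subsection{Moving a summand off the origin}

For a non-zero $z\in S_1$ let $R=S[\mm/z]\subset S[1/z]$. This is a chart of the
blow-up of the origin. In coordinates with $z=x_1$ it is the polynomial ring
$k[z,y_2,\dots,y_n]$, where $y_i=x_i/z$. Note that $\mm^i\subset z^iR$.

\begin{prop}\label{prop:move}
Let $f$ be $j$-tight. Let $\pi\colon R\to B$ be a surjection onto a non-zero finite
algebra, with $\pi(z)$ nilpotent. Let $\lambda$ be a functional on $B$, and put
$g(a)=\lambda(\pi(a/z^{2j}))$ for $a\in\mm^{2j}$. Suppose that
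\[
r_j(f-g)+\len B\le r_j(f).
\]
Then $A_f$ is a limit of algebras $A_{f'}\times B$, where $f'$ is $j$-tight and
equals $f-g$ on $\mm^{2j}$. In particular $A_f$ is cleavable.
\end{prop}

\begin{proof}
For $t\in k$ define a surjection $\pi_t\colon R\to B$ by $\pi_t(z)=\pi(z)+t$ and
$\pi_t(y_i)=\pi(y_i)$. Put $g_t(a)=\lambda(\pi_t(a/z^{2j}))$ for $a\in\mm^{2j}$, and
define
\[
f_t=f\ \text{ in degrees less than }2j,\qquad f_t=f-g+g_t\ \text{ on }\mm^{2j}.
\]
Each $f_t(a)$ is a polynomial in $t$, and $f_0=f$.

Let $t\ne0$. Then $\pi_t(z)$ is a unit whose inverse is a polynomial in $\pi_t(z)$.
So $\pi_t$ extends to $S[1/z]$, and $\pi_t(S)=B$. The formula for $g_t$ now defines
a functional on all of $S$, and $A_{g_t}$ is a quotient of $B$ supported on the
hyperplane $z=t$. The functional $f'_t=f_t-g_t$ equals $f-g$ on $\mm^{2j}$. It is
local, because $\pi(z)$ is nilpotent. Hence $A_{f_t}=A_{f'_t}\times A_{g_t}$, and
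\eqref{eq:rank} gives
\[
r_0(f_t)=r_0(f'_t)+r_0(g_t)\le r_j(f-g)+2c_j+\len B\le r_j(f)+2c_j=r_0(f).
\]
By Lemma~\ref{lem:family}, equality holds throughout for general $t$, and $A_f$ is a
limit of these $A_{f_t}$. Equality implies that $f'_t$ is $j$-tight and
$A_{g_t}\simeq B$. Both factors are non-zero.
\end{proof}

For $B=k$ a single point leaves the origin along a line, as in the upper ray
families of \cite{CJN}. Translation of a whole dual generator is described in
\cite[Section~2.2]{JVSP}.

\subsection{Summands given by base points}

For $p\in k^n$ let $p^{[i]}$ be the functional that evaluates at $p$ the degree $i$
part of a polynomial. We call $p\ne0$ a \emph{base point} of $K_j$ if $p^{[j]}$
vanishes on $K_j$. Then $p^{[j]}=\pr{u_p}{\cdot}$ on $M_j$ for a unique $u_p\in M_j$,
and
\begin{equation}\label{eq:square}
p^{[2j]}(ab)=\pr{u_p}{[a]}\pr{u_p}{[b]}\qquad\text{for }a,b\in\mm^j .
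\end{equation}

\begin{lem}\label{lem:point}
Let $f$ be $j$-tight. Suppose that $\pr{u_p}{u_q}\ne0$ for some base points $p,q$
of $K_j$, possibly equal. Then $A_f$ is a limit of algebras $A_{f'}\times k$, where
$f'$ is $j$-tight and equals $f$ on $\mm^{2j+1}$.
\end{lem}

\begin{proof}
Suppose first that $\gamma=\pr{u_p}{u_p}\ne0$, and let $g=\gamma^{-1}p^{[2j]}$. By
\eqref{eq:square} the form of $f-g$ descends to $M_j$ and has $u_p$ in its radical.
So $r_j(f-g)\le r_j(f)-1$. In coordinates with $p=(1,0,\dots,0)$ and $z=x_1$, the
number $p^{[2j]}(a)$ is the constant term of $a/z^{2j}\in k[z,y_2,\dots,y_n]$. Thus
Proposition~\ref{prop:move} applies with $B=k$.

It remains to treat the case $\pr{u_p}{u_p}=\pr{u_q}{u_q}=0$ and
$\gamma=\pr{u_p}{u_q}\ne0$. The form of $f_t=f+tq^{[2j]}$ descends to $M_j$, where it
is
\[
\pr{u}{v}_t=\pr uv+t\pr{u_q}{u}\pr{u_q}{v}.
\]
So $r_0(f_t)\le r_j(f_t)+2c_j\le r_0(f)$. By Lemma~\ref{lem:family}, for general $t$
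the functional $f_t$ is $j$-tight with the same $K_j$, and $A_f$ is a limit of these
$A_{f_t}$. For the new form, $p^{[j]}$ is represented by $u=u_p-t\gamma u_q$, and
$\pr uu_t=-t\gamma^2\ne0$. So the first case applies to $f_t$.
\end{proof}

\subsection{Summands given by flat extension}

The next lemma adapts the flat extension theorem for moment matrices \cite{CF} to
the blow-up. The proof by commuting operators follows the approach of \cite{LM}.

\begin{lem}\label{lem:flat}
Let $f$ be $2$-tight with $M=M_2\ne0$. Suppose that $zS_1$ spans $M/\mm M$ for some
$z\in S_1$. Then $A_f$ is a limit of algebras $A_{f'}\times B$, where $f'$ is $2$-tight
and vanishes on $\mm^4$, and $B$ is a quotient of $R$ isomorphic to $M$ as an
$S$-module.
\end{lem}

\begin{proof}
By Nakayama's lemma every element of $M$ has the form $[za]$ with $a\in\mm$. For
$x\in S_1$ define $Y_x\colon M\to M$ by $Y_x[za]=[xa]$. We have
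\begin{equation}\label{eq:swap}
\pr{[xa]}{[zb]}=f(xzab)=\pr{[za]}{[xb]}\qquad\text{for }a,b\in\mm .
\end{equation}
This shows that $Y_x$ is well defined and self-adjoint. It is $S$-linear, $Y_z$ is
the identity, and $zY_x$ is multiplication by $x$. The operators $Y_x$ commute,
because
\[
\pr{Y_xY_{x'}[za]}{[zb]}=\pr{[x'a]}{[xb]}=f(xx'ab)
\]
is symmetric in $x$ and $x'$. Letting $x/z$ act as $Y_x$, we therefore extend the
action of $S$ to an action of $R$ by self-adjoint operators.

Put $e=[z^2]$. Then $Y_xY_{x'}e=[xx']$, so $(a/z^2)e=[a]$ for all $a\in\mm^2$. Hence
$M$ is isomorphic to $B=R/\operatorname{ann}(e)$, and $z$ is nilpotent in $B$. The
functional $\lambda(s)=\pr{se}{e}$ on $B$ satisfies
$\lambda(ab/z^4)=\pr{[a]}{[b]}=f(ab)$ for $a,b\in\mm^2$. So
Proposition~\ref{prop:move} applies with $g=f$ on $\mm^4$.
\end{proof}

\section{Algebras of length at most $2n+6$}\label{sec:small}

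We first reduce to $2$-tight functionals. This step corresponds to splitting off
squares from the dual generator, as in \cite{CENR} and \cite{CJN}.

\begin{lem}\label{lem:tight}
Let $f$ be local, and suppose that $A=A_f$ has embedding dimension $n\ge2$. Then $f$
is $2$-tight if and only if $(0:\nn^2)\subset\nn^2$. If this fails, then $A$ is a
limit of algebras $A_{f'}\times k$, where $f'$ is $1$-tight and equals $f$ on
$\mm^3$.
\end{lem}

\begin{proof}
For $j=1,2$ the ideal $\nn^j$ has codimension $c_j$, so its orthogonal $(0:\nn^j)$
has dimension $c_j$. Since $M_j=\nn^j/(\nn^j\cap(0:\nn^j))$, the functional $f$ is
$j$-tight exactly when $(0:\nn^j)\subset\nn^j$. In particular $f$ is $1$-tight.

Put $U=(0:\nn^2)$. The socle of $A$ is a line and $n\ge2$, so $\nn^2\ne0$ and
$U\subset\nn$. If $U\not\subset\nn^2=U^\perp$, there are $u,v\in U$ with $f(uv)\ne0$.
The functionals $a\mapsto f(ua)$ and $a\mapsto f(va)$ on $\mm$ are non-zero and
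vanish on $\mm^2$. So they equal $p^{[1]}$ and $q^{[1]}$ for base points $p,q$ of
$K_1$, and $\pr{u_p}{u_q}=f(uv)$. Apply Lemma~\ref{lem:point}.
\end{proof}

The next lemma is the usual first order argument at a map of maximal rank.

\begin{lem}\label{lem:general}
Let $W\ne0$ be a quotient vector space of $S_2$. Let $z\in S_1$ be general, and let
$\rho$ be the rank of the multiplication map $\mu_z\colon S_1\to W$. If a functional
$w\ne0$ on $W$ vanishes on $\im\mu_z$, then the rank $\rk w$ of the form $w(ab)$ on
$S_1$ satisfies
\[
1\le\rk w\le\rho-1\le\dim W-2 .
\]
\end{lem}

\begin{proof}
Only the middle inequality needs proof. Squares span $S_2$, so $z\notin\ker\mu_z$.
Let $a\in\ker\mu_z$ and $b\in S_1$, and let $za_1,\dots,za_\rho$ be a basis of
$\im\mu_z$. For $t\ne0$ the $\rho+1$ vectors $ab$, $(z+tb)a_1,\dots,(z+tb)a_\rho$ lie in
$\im\mu_{z+tb}$. They are dependent, as $\rho$ is the maximal rank. Then they are
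dependent for $t=0$ too, so $ab\in\im\mu_z$ and $w(ab)=0$. Thus the radical of the
form contains $\ker\mu_z\oplus kz$, which has codimension $\rho-1$.
\end{proof}

\begin{prop}\label{prop:four}
If $f$ is $2$-tight and $1\le r_2(f)\le4$, then $A_f$ is cleavable.
\end{prop}

\begin{proof}
Write $K=K_2$, $M=M_2$ and $W=M/\mm M$. Suppose that $K$ has three pairwise
non-proportional base points. Quadrics separate them, so the three vectors $u_p$
are independent. Their span is not totally isotropic, because $\dim M\le4$. So
Lemma~\ref{lem:point} applies.

We may therefore assume that a general $z\in S_1$ vanishes at no base point. If
$\mu_z\colon S_1\to W$ is surjective, Lemma~\ref{lem:flat} applies. Otherwise take
$w$ as in Lemma~\ref{lem:general}. If $\rk w=1$, then $w=p^{[2]}$ on $\mm^2$ for some
$p\ne0$. This $p$ is a base point and $z(p)^2=w(z^2)=0$, against the choice of $z$.
So $\rk w\ge2$, and Lemma~\ref{lem:general} forces
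\[
\rk w=2,\qquad \rho=3,\qquad W=M,\qquad \dim M=4 .
\]
In particular $\mm^3\subset K$, so $f$ vanishes on $\mm^5$. We will show that
$f|_{\mm^4}$ comes from the intersection of two conics in a plane of the
exceptional divisor.

Write $w=\pr u\cdot$, so that $(\im\mu_z)^\perp=ku$, and let $L=\ker\mu_z$. Fix
$a\in L$. For $b,c\in S_1$ we have $\pr{[ab]}{[zc]}=\pr{[za]}{[bc]}=0$. Hence
$[ab]=\theta(b)u$ for a functional $\theta$ on $S_1$, and
\[
\theta(b)\,w(cc')=f(abcc')=\theta(c)\,w(bc')\qquad\text{for }b,c,c'\in S_1 .
\]
If $\theta\ne0$, this gives $\rk w\le1$. So $\theta=0$, and we have shown that
$LS_1\subset K$.

The ring $S/(L)$ is a polynomial ring in three variables, and $\dim M=4$. Hence
$K=LS_1+kq_1+kq_2+\mm^3$ for two quadrics $q_1,q_2$. Every common zero $p\ne0$ of
$L,q_1,q_2$ is a base point, so $z(p)\ne0$. Thus $q_1,q_2,z$ is a regular sequence
in $S/(L)$, and $C=S/(L,q_1,q_2)$ is a graded free $k[z]$-module of rank $4$.
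Consequently $B=C/(z-1)$ has length $4$, and $C_4\to B$ is injective.

The functional $f|_{S_4}$ vanishes on $(K\cap S_2)S_2$, so it factors through $C_4$.
Extend it to a functional $\lambda$ on $B$. Define a surjection $\pi\colon R\to B$ by
sending $z$ to $0$ and $y_i$ to the class of $x_i$. For $a\in\mm^4$ the element
$\pi(a/z^4)$ is the class of the quartic part of $a$, so
$\lambda(\pi(a/z^4))=f(a)$. Proposition~\ref{prop:move} applies with $g=f$ on $\mm^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $A=A_f$, with $f$ a local functional in $n$ variables. By
Lemma~\ref{lem:tight} we may assume that $f$ is $2$-tight. Then
$r_2(f)=\len A-2n-2\le4$. By Proposition~\ref{prop:four} we may assume that
$r_2(f)=0$. Then $\len A=2n+2$ and $\nn^4=0$. Moreover $\nn^3\ne0$, since
$(0:\nn^2)\subset\nn^2$. So $\nn^3$ is the socle and $H_A=(1,n,n,1)$.
\end{proof}

\section{Cubic dual generators in at most five variables}\label{sec:cubic}

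Let $P$ be the space of functionals vanishing on $\mm^4$. We identify it with the
dual of the space $S_{\le3}$ of polynomials of degree at most $3$. By
\eqref{eq:rank}, every $f\in P$ has $r_0(f)\le2n+2$. Let $P^\circ\subset P$ be the open
set where equality holds. Every local Gorenstein algebra with Hilbert function
$(1,n,n,1)$ is isomorphic to $A_f$ for some $f\in P^\circ$.

We will obtain these algebras by letting $n+1$ schemes of length two collide. Let
$X$ be the affine space of tuples $\omega=(p_i,v_i,s_i)_{0\le i\le n}$, with
$p_i,v_i\in k^n$ and $s_i\in k$. Writing $\partial_v$ for the derivative in the
direction $v$, put
\[
\lambda_\omega(a)=\sum_{i=0}^n\bigl(s_i\,a(p_i)+\partial_{v_i}a(p_i)\bigr),\qquad
\Phi\colon X\to P,\quad \Phi(\omega)=\lambda_\omega|_{S_{\le3}} .
\]
The next lemma is a computation in the manner of Terracini's lemma. The vanishing
on $S_{\le2}$ that it requires is the classical condition of self-association,
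see \cite{EP}.

\begin{lem}\label{lem:terracini}
Let $n=4$ or $n=5$. There is a point $\omega\in X$ with distinct $p_i$ such that
$\lambda_\omega$ vanishes on $S_{\le2}$ and $\Phi$ is smooth at $\omega$.
\end{lem}

\begin{proof}
Take affinely independent points $p_0,\dots,p_n$, and let $b_0,\dots,b_n\in S_{\le1}$
be the barycentric coordinates: $b_i(p_j)=\delta_{ij}$ and $\sum b_i=1$. The monomials
of degree $m$ in the $b_i$ form a basis of $S_{\le m}$. For a skew-symmetric matrix
$(\xi_{ij})$, chosen below, put
\[
v_i=\sum_l\xi_{il}(p_l-p_i),\qquad s_i=-2\,\partial_{v_i}b_i .
\]
Then $\lambda_\omega(b_i^2)=0$, and $\lambda_\omega(b_ib_j)=\xi_{ij}+\xi_{ji}=0$ for
$i\ne j$. So $\lambda_\omega$ vanishes on $S_{\le2}$.

Let $a\in S_{\le3}$ annihilate the image of the differential of $\Phi$ at $\omega$. We
must show that $a=0$. Varying $s_i$, $v_i$ and $p_i$ in turn gives
\[
a(p_i)=0,\qquad \partial_va(p_i)=0,\qquad \partial_v\partial_{v_i}a(p_i)=0
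\qquad\text{for all }i\text{ and all }v\in k^n .
\]
The first two conditions say that $a=\sum_{i<j<l}a_{ijl}b_ib_jb_l$. We regard
$a_{ijl}$ as symmetric in its indices, and as zero when two of them agree. The third
condition, with $v=p_j-p_i$, reads
\begin{equation}\label{eq:system}
\sum_l\xi_{il}\,a_{ijl}=0\qquad\text{for all }i\ne j .
\end{equation}
In the two choices below, the entries of $\xi$ that are not listed are zero.

\emph{The pentagon, $n=4$.} Index the points by $\mathbb Z/5$ and put
$\xi_{i,i\pm1}=\pm1$. Then \eqref{eq:system} says that $a_{i,j,i+1}=a_{i,j,i-1}$. Taking
$j=i+1$ gives $a_{i-1,i,i+1}=0$ for all $i$. Taking $j=i+2$ then gives
$a_{i-1,i,i+2}=0$. These are all ten coefficients.

\emph{The prism, $n=5$.} Index the points by $i$ and $i'$, for $i\in\mathbb Z/3$, and
put
\[
\xi_{i,i\pm1}=\pm1,\qquad \xi_{i',(i\pm1)'}=\mp1,\qquad \xi_{i,i'}=1,\qquad\xi_{i',i}=-1 .
\]
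Exchanging primed and unprimed indices changes the sign of $\xi$, so it preserves the
system \eqref{eq:system}. For unprimed $i$ the equations are
\[
a_{i,j,i+1}-a_{i,j,i-1}+a_{i,j,i'}=0 .
\]
Taking $j=i\pm1$ gives $a_{i,i\pm1,i'}=\pm a_{012}$. Taking $j=i'$ then gives
$2a_{012}=0$. By this and the symmetry, $a_{012}$, $a_{0'1'2'}$ and the twelve
coefficients whose indices include a pair $i,i'$ all vanish. Now $j=(i+1)'$ gives
$a_{i-1,i,(i+1)'}=0$. With the symmetry, this disposes of the last six of the twenty
coefficients.
\end{proof}

\begin{prop}\label{prop:cubic}
If $n\le5$ and $f\in P^\circ$, then $A_f$ is smoothable.
\end{prop}

\begin{proof}
By (F1) we may assume that $n=4$ or $n=5$. By Lemma~\ref{lem:family} it is enough to
treat a general $f$ in the irreducible variety $P^\circ$. Let $X^\circ\subset X$ be the
open set where the $p_i$ are distinct and $\Phi$ is smooth. The set $\Phi(X^\circ)$ is
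open. By Lemma~\ref{lem:terracini} it meets the linear space of functionals
vanishing on $S_{\le2}$. So it contains the cubic part of $f$, that is, the functional
equal to $f$ on $S_3$ and to zero on $S_{\le2}$. Consider
\[
T=\{(\omega,t)\in X^\circ\times\Aff^1:\ \lambda_\omega=t^{3-i}f\text{ on }S_i
\text{ for }i=0,1,2,3\}.
\]
The projection $T\to\Aff^1$ is a base change of $\Phi|_{X^\circ}$, so it is smooth. Hence
$T$ is reduced and the locus $t\ne0$ is dense in it. The fibre over $0$ is not empty,
by the choice of $f$.

For $(\omega,t)\in T$ let $g_{\omega,t}$ be equal to $f$ on $S_{\le3}$ and to
$t^{i-3}\lambda_\omega$ on $S_i$ for $i\ge4$. Then $g_{\omega,0}=f$. For $t\ne0$ we have
\[
g_{\omega,t}(a)=t^{-3}\lambda_\omega\bigl(a(tx_1,\dots,tx_n)\bigr)
\qquad\text{for all }a\in S .
\]
The algebra of this functional is a product of $n+1$ algebras of length at most two,
supported at the points $tp_i$. It is smoothable, and its length is at most $2n+2$. By
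Lemma~\ref{lem:family}, $A_f$ is a limit of such algebras.
\end{proof}

\section{Proof of the main theorems and the degree 14 case}\label{sec:proof}

\subsection{Irreducibility}

\begin{thm}\label{thm:smoothable}
A Gorenstein algebra $A$ of length at most $14$ is smoothable, unless it is local
with Hilbert function $(1,6,6,1)$.
\end{thm}

\begin{proof}
We use induction on the length $d$. A non-local Gorenstein algebra of length $d$ has
factors of length less than $d$, hence at most $13$, so it is smoothable. Therefore
every cleavable algebra of length $d$ is smoothable.

Let $A$ be local of embedding dimension $n$. If $n\le3$, apply (F1). If $n\ge4$, then
$d\le2n+6$. By Theorem~\ref{thm:C}, either $A$ is cleavable or $H_A=(1,n,n,1)$. In the
second case $n\le6$, and Proposition~\ref{prop:cubic} covers $n\le5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A local scheme with Hilbert function $(1,6,6,1)$ has length $14$ and does not embed
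in $\PP^5$. So, by Theorem~\ref{thm:smoothable}, the locus of reduced subschemes is
dense in $\HG_d\PP^N$. This locus is irreducible of dimension $dN$.
\end{proof}

\subsection{The two components in degree 14}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mathcal V\subset\HG_{14}\PP^N$ be the set of local subschemes with Hilbert
function $(1,6,6,1)$, and let $\mathcal G$ be the closure of the locus of reduced
subschemes. Then $\mathcal G$ is a generically smooth component of dimension $14N$. By
Theorem~\ref{thm:smoothable}, $\HG_{14}\PP^N=\mathcal G\cup\overline{\mathcal V}$.

Take $n=6$. For $f\in P^\circ$ the ideal $\nn^2$ is totally isotropic in $A_f$, so it has
codimension at least $7$. Thus $A_f$ has embedding dimension $6$, and its Hilbert
function is $(1,6,6,1)$, as in the proof of Theorem~\ref{thm:C}. Consider the tuples
$(f,a_0,\dots,a_N)\in P^\circ\times(S_{\le3})^{N+1}$ for which $[a_0:\dots:a_N]$ embeds
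$\Spec A_f$ in $\PP^N$. They form an open subset of an affine space, which maps onto
$\mathcal V$. So $\mathcal V$ is irreducible.

We have $\dim P=84$, and the dual generators of a given quotient of $S$ of length $14$
form a family of dimension $14$. Hence the subschemes $\Spec A_f\subset\Aff^6$ and their
translates form a family of dimension $84-14+6=76$. Taking graphs of maps from these
subschemes to $\Aff^{N-6}$, we get
\[
\dim\overline{\mathcal V}\ge76+14(N-6)=14N-8 .
\]
By (F2) and (F3), the tangent space to the Hilbert scheme has dimension $14N-8$ at
some point of $\mathcal V$. So $\overline{\mathcal V}$ is a generically smooth component of
dimension $14N-8$, and it differs from $\mathcal G$.

Finally let $e_1,\dots,e_6$ be the standard basis of $k^6$ and
$f=e_1^{[3]}+\dots+e_6^{[3]}$. Then $A_f$ has Hilbert function $(1,6,6,1)$, and $f$ is
$1$-tight with $r_1(f)=12$. In Proposition~\ref{prop:move} take $j=1$, $z=x_1$ and
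$B=R/(z^2,y_2,\dots,y_6)$, and let $\lambda$ be the coefficient of $z$. Then
$g=e_1^{[3]}$ and $r_1(f-g)+\len B=10+2$. So $A_f$ is cleavable, hence smoothable by
Theorem~\ref{thm:smoothable}. Thus the two components meet.
\end{proof}

\subsection{A complement}

The same lemmas give the smoothability criterion that \cite{CJN} proves on the way to
Theorem~\ref{thm:A}. It was not used above. Here we need one more result, a case of the
Eakin--Sathaye theorem \cite{ES}: if $I$ is an ideal of a Noetherian local ring with
infinite residue field and $I^m$ is generated by $m$ elements, then $I^m=xI^{m-1}$ for
some $x\in I$.

\begin{thm}
A local Gorenstein algebra $A$ with $H_A(2)\le5$ and $H_A(3)\le2$ is smoothable.
\end{thm}

\begin{proof}
We use induction on the length. Write $A=A_f$ in $n=H_A(1)$ variables; by (F1) we may
assume that $n\ge4$. If $f$ is not $2$-tight, take $f'$ as in Lemma~\ref{lem:tight}. For
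$i\ge2$ the pairing $f(ab)$ on $\mm^i\times\mm$ has rank $\dim\nn^i-1$, unless
$f(\mm^i)=0$. So passing from $f$ to $f'$ preserves $\dim\nn^3$ and $\dim\nn^4$ and does
not increase $\dim\nn^2$. Induction applies to $A_{f'}$.

Now let $f$ be $2$-tight. Put $U=(0:\nn^2)$, $M=M_2=\nn^2/U$ and $E=\nn/(0:\nn^3)$. Let
$h=\dim M/\mm M$ and $e=\dim E/\mm E$. The space $U\cap\nn^3$ is the orthogonal of
$\nn^2+(0:\nn^3)$, so it has dimension $e+1$. As $\dim U=n+1$, we get
\[
n=H_A(2)+e-h .
\]
By the Eakin--Sathaye theorem, $\nn^4=x\nn^3$ for some $x\in\nn$. So every quotient $Q$ of
$\nn^3$ satisfies
\begin{equation}\label{eq:socle}
\dim(0:_Q\mm)\le\dim(0:_Qx)=\dim Q/xQ\le2 .
\end{equation}
For $Q=\nn^3/(0:\nn)$ this gives $e\le2$. Multiplication maps $\Sym^2(E/\mm E)$ onto
$M/\mm M$, so $h\le3$.

Suppose that $h\le2$. By Lemma~\ref{lem:general}, $zS_1$ spans $M/\mm M$ for general $z$.
By \eqref{eq:swap}, multiplication by $z$ is then an isomorphism $E\to M$, so $e=h$ and
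$n\le5$. If $M=0$, Proposition~\ref{prop:cubic} applies. Otherwise $A$ is a limit of
algebras $A_{f'}\times B$ as in Lemma~\ref{lem:flat}, and $A_{f'}$ is smoothable by
Proposition~\ref{prop:cubic}. Since $B/zB=B/\mm B$ has length $h\le2$, the local factors
of $B$ have embedding dimension at most $2$. They are smoothable by (F1).

Suppose that $h=3$. Then $e=2$, $n\le4$ and $M/\mm M=\Sym^2(E/\mm E)$. Every non-zero
functional on the quotient $E/\mm E$ of $S_1$ is therefore a base point $p$ of $K_2$, and
the $u_p$ span the three-dimensional space $(\mm M)^\perp=(0:_M\mm)$. By
\eqref{eq:socle} this space is not contained in $\mm M$, so it is not totally isotropic.
By Lemma~\ref{lem:point}, $A$ is a limit of algebras $A_{f'}\times k$, where $f'$ is
$2$-tight, $r_2(f')=r_2(f)-1$, and $f'=f$ on $\mm^5$. The dimension of $\mm M$ is the rank
of the pairing on $\mm^3\times\mm^2$, so it is the same for $f$ and $f'$. Thus $f'$ has
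$h=2$. Since $n\le4$, the argument of the previous paragraph shows that $A_{f'}$ is
smoothable.
\end{proof}

\end{document}
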